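\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\trop}{\mathbb{T}}
\newcommand{\bool}{\mathbb{B}}
\newcommand{\linz}{\mathfrak{L}}
\newcommand{\lin}{\mathfrak{L}^*}
\newcommand{\Zmax}{\mathbb{Z}_{\max}}
\newcommand{\IG}{\mathcal{I}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}

\begin{document}
\title{Products of idempotent tropical and Boolean matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

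\begin{abstract}
By a theorem of Erdos, every singular square matrix over a field is a product of idempotents. We find the analogue of this theorem over a linearly ordered idempotent semifield, such as the Boolean semiring or the tropical semiring. For $n\geq 2$, all $n\times n$ matrices of factor rank at most $k$ are products of idempotents if and only if $n>\binom{k}{\lfloor k/2\rfloor}$. The same inequality is necessary over every commutative semiring that is not a ring.

We then describe the whole idempotent generated subsemigroup, answering for these semifields a question of Gould, Johnson and Naz. Each of its elements is a product of at most $4n^4$ idempotents of two elementary kinds. In particular, the real matrices that are products of tropical idempotents form a finite union of polyhedral cones. Over a field $n$ idempotent factors always suffice, but a tropical matrix can require quadratically many. Finally, deciding whether a Boolean or tropical matrix is a product of idempotents is NP-complete.
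\end{abstract}

\section{Introduction}
\label{sec:intro}

In the semigroup $M_n(F)$ of $n\times n$ matrices over a field $F$, the idempotents generate as much as they possibly could. Every idempotent other than the identity is singular, and Erdos \cite{Erdos} proved that every singular matrix is a product of idempotents. Ballantine \cite{Ballantine} showed that $n$ factors are enough. Three basic questions therefore have simple answers over a field: which ranks guarantee a factorisation into idempotents, how many factors are needed, and how the products of idempotents can be recognised.

Erdos's theorem and its precursor for transformations, due to Howie \cite{Howie66}, have prompted a long line of work. Matrices over integral domains are treated in \cite{Laffey,Fountain,Ruitenburg,CZ}, among many other papers, and non-negative real matrices in \cite{AJLS,AJL}.

Here we are concerned with matrices over an \emph{idempotent} semifield $S$. The main examples are the Boolean semiring $\bool$, for which $M_n(\bool)$ is the monoid of binary relations on $n$ points, and the tropical semiring $\trop$. Gould, Johnson and Naz \cite{GJN} raised the problem of finding the counterpart of Erdos's theorem in this setting. They proved that the idempotents among the upper triangular matrices with non-zero diagonal generate precisely the unitriangular matrices, with $n-1$ factors sufficing, and they asked for the idempotent generated subsemigroup of $M_n(S)$.

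The closest earlier results on full matrix semigroups that we know of are the following. Kim and Roush \cite{KR} showed that every regular binary relation is a product of permutations and two particular idempotents. Brouwer, Draisma and Frenk \cite{BDF} proved that the tropical products of finite metrics form a polyhedral fan. Fenner, Johnson and Kambites \cite{FJK} proved that recognising products of equivalence relations is NP-complete. Erlebach, Michail and Morawietz \cite{EMM} obtained NP-completeness results for reachability in temporal graphs, which in the directed non-strict case is a problem about products of preorders. In the last three of these works every factor dominates the identity matrix, so that partial products increase. This monotonicity is lost when arbitrary idempotents are allowed.

We address all three questions over any idempotent semifield $\linz$ whose order is linear. Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:gen} we show that the idempotent generated subsemigroup of $M_n(\linz)$ is generated by the matrices of two row operations: adding a multiple of one row to another, and erasing rows ({\bf Theorem~\ref{thm:gen}}). Thus a matrix is a product of idempotents exactly when its linear map can be computed in place, in $n$ registers, by these operations. We also show that a matrix with no zero entry is a product of idempotents in $M_n(\linz)$ only if it is a product of idempotents with no zero entry ({\bf Proposition~\ref{prop:finite}}). Our results therefore apply to real matrices under max-plus multiplication.

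Section~\ref{sec:rank} contains our analogue of Erdos's theorem. Over a field, the $n\times n$ matrices of rank at most $k$ are all products of idempotents precisely when $n>k$. Over $\linz$, with rank understood as factor rank, the exact condition is
$$n>\binom{k}{\lfloor k/2\rfloor}$$
({\bf Theorem~\ref{thm:main}}). So Erdos's theorem holds verbatim for $n\leq 4$ and fails for every $n\geq 5$. No commutative semiring other than a ring admits a better threshold. A topological argument shows that the linear order is essential: there is an idempotent semifield over which factor rank $2$ is not small enough, however large $n$ may be ({\bf Proposition~\ref{prop:sphere}}).

In Section~\ref{sec:depth} we prove that every product of idempotents in $M_n(\linz)$ is a product of at most $4n^4$ elementary ones ({\bf Theorem~\ref{thm:upper}}). In the tropical case it follows that the idempotent generated subsemigroup is polyhedral ({\bf Corollary~\ref{cor:cones}}). The linear bounds of \cite{Ballantine} and \cite{GJN} do not persist: if $\linz\neq\bool$, then $(\frac14-o(1))n^2$ idempotents can be necessary ({\bf Theorem~\ref{thm:lower}}). We do not determine the exact order of growth.

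Finally, in Section~\ref{sec:np} we show that recognising products of idempotents is NP-complete, both for Boolean and for tropical matrices ({\bf Theorem~\ref{thm:np}}). Unless $\mathrm{P}=\mathrm{NP}$, therefore, the description in Theorem~\ref{thm:upper} cannot be replaced by an efficiently testable condition such as the vanishing of a determinant.

\section{Preliminaries}
\label{sec:prelim}

Throughout the paper $n\geq 2$, and $[n]=\{1,\ldots,n\}$. Our notation largely follows \cite{GJN}.

\subsection{Semirings}
All semirings are commutative, with an absorbing zero $\0$ and an identity $\1\neq\0$. A \emph{semifield} is a semiring $S$ whose non-zero elements form a multiplicative group $S^*$, and $S$ is \emph{idempotent} if $a+a=a$ for all $a\in S$.

The symbol $\linz$ always denotes a \emph{linearly ordered idempotent semifield}. This is a linearly ordered abelian group $\lin$ with a least element $\0$ adjoined, the sum $a\vee b$ being the greater of $a$ and $b$. The trivial group gives $\bool$. The additive groups $\mathbb{Z}$ and $\mathbb{R}$ give $\Zmax$ and $\trop$, in which $\0=-\infty$ and $\1=0$. We regard $\bool$ as a subsemiring of $\linz$. Sending every non-zero element to $\1$ defines a homomorphism $\linz\to\bool$. The following more general fact is known; we include its short proof.

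\begin{lemma}
\label{lem:toB}
A semiring $S$ that is not a ring admits a homomorphism onto $\bool$.
\end{lemma}
\begin{proof}
Call an ideal \emph{strong} if it contains $a$ and $b$ whenever it contains $a+b$. The additively invertible elements form a strong ideal not containing $\1$. By Zorn's lemma there is a strong ideal $P$ that is maximal subject to $\1\notin P$. Suppose that $ab\in P$ and $a\notin P$. The set
$$\{x\in S: x+y=p+sa \mbox{ for some } y,s\in S,\ p\in P\}$$
is a strong ideal containing $P$ and $a$, so $\1+y=p+sa$ for some $y,s,p$. Then $b+by=bp+sab\in P$, whence $b\in P$. Thus $P$ is prime as well as strong, and the map sending $P$ to $\0$ and its complement to $\1$ is a homomorphism.
\end{proof}

\subsection{Matrices and rank}
We write $\IG_n(S)$ for the submonoid of $M_n(S)$ generated by the idempotents, and $M_n(\lin)$ for the semigroup of matrices over $\linz$ with no zero entry. We let $I$ be the identity matrix, $U$ the matrix with every entry $\1$, and $\delta_i$ the $i$th unit vector (a row or a column, according to context). The set of non-zero positions of a vector $x$ is $\Supp(x)$, and $\preceq$ is the entrywise order. A matrix is \emph{monomial} if it has exactly one non-zero entry in each row and each column. Monomial matrices over $\linz$ are invertible, and $\IG_n(\linz)$ is closed under conjugation by them and under transposition.

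The \emph{factor rank} of $A\in M_n(S)$ is the least $k$ such that $A=BC$ with $B$ of size $n\times k$ and $C$ of size $k\times n$. Over a field it is the usual rank. Over $\bool$ it is also called the Schein rank, and over $\trop$ the Barvinok rank. The factor rank of a product is at most that of each factor.

The next lemma is standard in max-plus spectral theory (see \cite{Butkovic}).

\begin{lemma}
\label{lem:critical}
Let $E\in M_n(\linz)$ be idempotent and let $K=\{c\in[n]:E_{c,c}=\1\}$. Then $E_{i,j}=\bigvee_{c\in K}E_{i,c}E_{c,j}$ for all $i,j$. In particular, $E$ has factor rank at most $|K|$.
\end{lemma}
\begin{proof}
For every $c$ we have $E_{i,c}E_{c,j}\leq E_{i,j}$, and taking $i=j=c$ gives $E_{c,c}\leq\1$. Suppose that $E_{i,j}\neq\0$. Since $E=E^{n+2}$, we can write $E_{i,j}=E_{i,r_0}E_{r_0,r_1}\cdots E_{r_n,j}$. Some index $c$ occurs twice among $r_0,\ldots,r_n$, so
$$E_{i,j}\leq E_{i,c}E_{c,c}E_{c,j}\leq E_{c,c}E_{i,j}\leq E_{i,j}.$$
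Hence $c\in K$ and $E_{i,j}=E_{i,c}E_{c,j}$.
\end{proof}

\subsection{Networks}
The \emph{network} of a factorisation $A=G_m\cdots G_1$ in $M_n(\linz)$ is the following weighted directed graph. Its vertices are the pairs $(r,t)$ with $r\in[n]$ and $0\leq t\leq m$; we call $r$ the \emph{register} and $t$ the \emph{time}. Whenever $(G_t)_{i,j}\neq\0$ there is an edge of that weight from $(j,t-1)$ to $(i,t)$. The vertices at time $0$ are the \emph{sources} and those at time $m$ are the \emph{sinks}. The weight of a path is the product of the weights of its edges. Then $A_{i,j}$ is the greatest weight of a path from $(j,0)$ to $(i,m)$, or $\0$ if there is no such path.

\section{The idempotent generated subsemigroup of $M_n(\linz)$}
\label{sec:gen}

\subsection{Elementary idempotents}

\begin{definition}
For $i\neq j$ and $a\in\lin$, the \emph{transvection} $T_{i,j}(a)$ is obtained from $I$ by putting $a$ in position $(i,j)$. For $J\subseteq[n]$, the \emph{erasure} $Z_J$ is obtained from $I$ by putting $\0$ in the positions $(j,j)$ with $j\in J$. Transvections and erasures are called \emph{elementary idempotents}.
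\end{definition}

Transvections are indeed idempotent, because addition is. Left multiplication by $T_{i,j}(a)$ adds $a$ times row $j$ to row $i$, and right multiplication by it adds $a$ times column $i$ to column $j$. A conjugate of a transvection or an erasure by a monomial matrix is a matrix of the same kind. The Boolean case of the next result is close to the theorem of Kim and Roush \cite{KR}.

\begin{theorem}
\label{thm:gen}
The monoid $\IG_n(\linz)$ is generated by the elementary idempotents.
\end{theorem}
\begin{proof}
Let $E$ be idempotent, with $K$ as in Lemma~\ref{lem:critical}. We obtain $E$ from $I$ by row operations. First, for each $c\in K$ and each $j\neq c$, in any order, add $E_{c,j}$ times row $j$ to row $c$. Since
$$E_{c,j}(\delta_j\vee E_{j,\star})\preceq E_{c,\star},$$
each row $i$ lies between $\delta_i$ and $\delta_i\vee E_{i,\star}$ throughout this process. For $c\in K$ the upper bound equals $E_{c,\star}$, and at the end row $c$ dominates $E_{c,j}\delta_j$ for every $j$. So row $c$ is now $E_{c,\star}$.

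Next erase the rows outside $K$. Finally, for each $i\notin K$ and $c\in K$, add $E_{i,c}$ times row $c$ to row $i$. By Lemma~\ref{lem:critical} the result is $E$.
\end{proof}

\begin{lemma}
\label{lem:basic}
\begin{enumerate}[\rm(i)]
\item A matrix obtained from an elementary idempotent by replacing some entries by $\0$ is a product of at most three elementary idempotents.
\item If $G$ is monomial and $J\neq\emptyset$, then $GZ_J$ is a product of at most $4n$ elementary idempotents.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If the matrix is diagonal, it is an erasure. Otherwise it comes from some $T_{i,j}(a)$ by deleting the diagonal entries indexed by a set $J$, and it equals $Z_{J\setminus\{i\}}T_{i,j}(a)Z_{J\cap\{i\}}$.

(ii) We must permute and rescale the rows of $Z_J$ in a prescribed way. Call one of its zero rows the \emph{hole}. If the hole is in position $i$, then applying $T_{i,j}(a)$ followed by $Z_{\{j\}}$ moves row $j$ to position $i$, multiplies it by $a$, and moves the hole to position $j$.

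Treat the other $n-1$ rows one after another. If the destination of the current row is not the hole, move its occupant into the hole. The occupant may be the current row itself, but it is not a row already treated. Now move the current row to its destination, with the required scalar. Including $Z_J$ itself, this uses at most $1+4(n-1)$ factors.
\end{proof}

\begin{remark}
The triangular case is much simpler. Let $S$ be any idempotent semifield, and let $A$ be upper triangular with diagonal entries in $\{\0,\1\}$. Let $R_i$ be $I$ with its $i$th row replaced by that of $A$. Then each $R_i$ is idempotent and $A=R_n\cdots R_1$. Since a triangular idempotent has diagonal entries in $\{\0,\1\}$, these matrices $A$ form the idempotent generated subsemigroup of $UT_n(S)$. For unitriangular $A$ we have $R_n=I$, which recovers the bound $n-1$ of \cite{GJN}.
\end{remark}

\subsection{Boolean matrices and matrices without zero entries}
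For $\varepsilon\in\lin$ with $\varepsilon\leq\1$, let $F_\varepsilon$ be the idempotent $I\vee\varepsilon U$. If $A$ is a non-zero Boolean matrix, then
\begin{equation}
\label{eq:FAF}
(F_\varepsilon AF_\varepsilon)_{i,j}=
\begin{cases}
\1 & \mbox{if } A_{i,j}=\1,\\
\varepsilon^2 & \mbox{if row $i$ and column $j$ of $A$ are both zero},\\
\varepsilon & \mbox{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}
\label{prop:finite}
The idempotent generated subsemigroup of $M_n(\lin)$ is $\IG_n(\linz)\cap M_n(\lin)$.
\end{proposition}
\begin{proof}
Write $F=F_\varepsilon$. We first check that $FEF$ is idempotent whenever $E$ is a non-zero Boolean idempotent. We have
$$(FEF)^2=FEF\vee\varepsilon FEUEF.$$
The entries of $\varepsilon FEUEF$ are at most $\varepsilon$, and the $(i,j)$ entry is $\varepsilon^3$ if row $i$ and column $j$ of $E$ are both zero. By \eqref{eq:FAF} this matrix is dominated by $FEF$, as required.

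Now let $A\in\IG_n(\linz)\cap M_n(\lin)$, and write $A=G_m\cdots G_1$ with each $G_t$ elementary. No $G_t$ is zero, so $G_t=D_tE_tD_t^{-1}$ for an invertible diagonal matrix $D_t$ and a non-zero Boolean idempotent $E_t$. Let $\kappa\geq\1$ bound the entries of all the matrices $D_tUD_t^{-1}$. Choose $\varepsilon\leq \1$ such that $\kappa^m\varepsilon$ is at most every entry of $A$.

Replace each $G_t$ by the idempotent $D_tFE_tFD_t^{-1}\in M_n(\lin)$. This keeps the edges of the network with their weights, and adds new edges of weight at most $\kappa\varepsilon$. A path from a source to a sink that uses a new edge has weight at most $\kappa^m\varepsilon$, so the product is still $A$. The reverse inclusion is clear.
\end{proof}

For $A\preceq U$, let $A^{\rm top}$ be the Boolean matrix whose non-zero positions are those at which $A$ has the entry $\1$.

\begin{lemma}
\label{lem:top}
If $A\in\IG_n(\linz)$ and $A\preceq U$, then $A^{\rm top}\in\IG_n(\bool)$.
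\end{lemma}
\begin{proof}
Take the network of a factorisation of $A$ into elementary idempotents, and keep only the edges that lie on a path of weight $\1$ from a source to a sink. Let $\varphi(v)$ be the greatest weight of a path from any source to $v$.

No path from a source to a sink has weight exceeding $\1$. Hence on such a path of weight $\1$, the initial segment ending at $v$ has weight $\varphi(v)$. So a kept edge from $u$ to $v$ has weight $\varphi(v)\varphi(u)^{-1}$, and $\varphi=\1$ at every source and at every sink that ends a kept edge. It follows that every path of kept edges from a source to a sink has weight $\1$.

The kept edges therefore form the network of a factorisation of $A^{\rm top}$. Its factors lie in $\IG_n(\linz)$ by Lemma~\ref{lem:basic}(i). Now apply the homomorphism $\linz\to\bool$.
\end{proof}

\begin{corollary}
\label{cor:transfer}
Let $A\in M_n(\bool)$ be non-zero, and let $g\in\lin$ with $g<\1$. The following are equivalent:
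\begin{enumerate}[\rm(i)]
\item $A\in\IG_n(\bool)$;
\item $F_gAF_g\in\IG_n(\linz)$;
\item $F_gAF_g$ is a product of idempotents of $M_n(\lin)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $F_g$ is idempotent, (i) implies (ii). By \eqref{eq:FAF} we have $F_gAF_g\preceq U$ and $(F_gAF_g)^{\rm top}=A$, so (ii) implies (i) by Lemma~\ref{lem:top}. Proposition~\ref{prop:finite} gives the equivalence of (ii) and (iii).
\end{proof}

\section{Matrices of small factor rank}
\label{sec:rank}

\subsection{An analogue of Erdos's theorem}
For $k\geq 1$ put
$$s(k)=\binom{k}{\lfloor k/2\rfloor}.$$
The sequence $s(k)=1,2,3,6,10,\ldots$ is strictly increasing. By Sperner's theorem \cite{Sperner}, $s(k)$ is the greatest number of pairwise incomparable subsets of a $k$-element set. These numbers entered the study of Boolean rank in the work of de Caen, Gregory and Pullman \cite{dCGP}.

The key step is a form of Gaussian elimination. We cannot subtract one column from another. We can, however, delete an entry of a column provided that a transvection will restore it.

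\begin{lemma}
\label{lem:elim}
Let $C$ be a $k\times n$ matrix over $\linz$, where $n>s(k)$. Then $C=(I_k\mid\0)\,G$ for some $G\in\IG_n(\linz)$.
\end{lemma}
\begin{proof}
Say that $C$ \emph{reduces} to $C'$ if $C=C'G$ for some $G\in\IG_n(\linz)$. This relation is transitive. Writing $c_1,\ldots,c_n$ for the columns of the current matrix, we use two kinds of reduction.

(a) Suppose that $i\neq j$ and $\emptyset\neq\Supp(c_i)\subseteq\Supp(c_j)$. Let $a\in\lin$ be the least of the ratios $C_{l,j}C_{l,i}^{-1}$ with $l\in\Supp(c_i)$, and choose $l$ attaining it. Then $ac_i\preceq c_j$, with equality in position $l$. If $C'$ is obtained from $C$ by replacing the $(l,j)$ entry by $\0$, then $C=C'T_{i,j}(a)$. So $C$ reduces to a matrix with one fewer non-zero entry.

(b) If $c_i$ is zero and $C'$ is obtained from $C$ by replacing $c_i$ by any vector, then $C=C'Z_{\{i\}}$.

We show by induction on $r\leq k$ that $C$ reduces to a matrix in which some $r$ columns are $\delta_1,\ldots,\delta_r$ and the other $n-r$ columns have supports in $\{r+1,\ldots,k\}$. For $r=0$ there is nothing to prove. Suppose that we have such a matrix, with $r<k$. Apply (a) to pairs of the other $n-r$ columns for as long as this is possible. When the process stops, those of them that are non-zero have pairwise incomparable supports. By Sperner's theorem their number is at most
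$$s(k-r)\leq s(k)-r<n-r.$$
So one of the $n-r$ columns is zero, and by (b) we may replace it by $\delta_{r+1}$. Using this new column as $c_i$ in (a), we delete the entry in row $r+1$ from all the others. This completes the inductive step.

For $r=k$ we obtain a matrix whose columns are $\delta_1,\ldots,\delta_k$ and $n-k$ zero vectors, in some order. Since $n>s(k)\geq k$, it equals $(I_k\mid\0)PZ_J$ for a permutation matrix $P$ and a non-empty set $J$. By Lemma~\ref{lem:basic}(ii), $PZ_J\in\IG_n(\linz)$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\linz$ be a linearly ordered idempotent semifield, $n\geq 2$ and $k\geq 1$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item every matrix in $M_n(\linz)$ of factor rank at most $k$ is a product of idempotents;
\item $n>\binom{k}{\lfloor k/2\rfloor}$.
\end{enumerate}
If $\linz\neq\bool$, they are also equivalent to:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
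\item every matrix in $M_n(\lin)$ of factor rank at most $k$ is a product of idempotents of $M_n(\lin)$.
\end{enumerate}
Moreover, {\rm(i)} implies {\rm(ii)} when $\linz$ is replaced by any semiring that is not a ring.
\end{theorem}
\begin{proof}
Assume (ii), and let $A=BC$ with $B$ of size $n\times k$ and $C$ of size $k\times n$. Applying Lemma~\ref{lem:elim} to $C$ and to $B^T$, we find $G,H\in\IG_n(\linz)$ with
$$A=H^T\begin{pmatrix}I_k\\ \0\end{pmatrix}(I_k\mid\0)\,G=H^TZ_{\{k+1,\ldots,n\}}G\in\IG_n(\linz).$$
This proves (i), and (iii) follows from Proposition~\ref{prop:finite}.

Now suppose that $n\leq s(k)$. If $n\leq k$, let $A$ be a permutation matrix other than $I$. If $n>k$, let the columns of $A$ be the characteristic vectors in $\{\0,\1\}^n$ of $n$ distinct $\lfloor k/2\rfloor$-element subsets of $[k]$. In both cases $A\neq I$, and $A$ has at most $k$ non-zero rows, so its factor rank over any semiring is at most $k$. Moreover, the columns of $A$ have non-empty and pairwise incomparable supports.

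Suppose that $AE=A$ in $M_n(\bool)$. Then column $j$ of $A$ is the join of those columns $i$ for which $E_{i,j}=\1$, and this forces $E=I$. But a product of idempotents that differs from $I$ is fixed on the right by its last non-identity factor. Hence $A\notin\IG_n(\bool)$.

By Lemma~\ref{lem:toB}, $A\notin\IG_n(S)$ for every semiring $S$ that is not a ring, and in particular for $S=\linz$. If $\linz\neq\bool$, choose $g\in\lin$ with $g<\1$. Then $F_gAF_g$ has factor rank at most $k$, and Corollary~\ref{cor:transfer} shows that (iii) fails.
\end{proof}

By Stirling's formula, the largest $k$ satisfying (ii) is $\log_2n+\frac12\log_2\log_2n+O(1)$.

\begin{corollary}
\label{cor:small}
Every matrix in $M_n(\linz)$ of factor rank less than $n$ is a product of idempotents if and only if $n\leq 4$. For such $n$, the monoid $\IG_n(\linz)$ consists of these matrices together with the products of transvections.
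\end{corollary}
\begin{proof}
We have $n>s(n-1)$ exactly when $n\leq4$. For the second statement use Theorem~\ref{thm:gen}, noting that a product involving an erasure $Z_J\neq I$ has factor rank less than $n$.
\end{proof}

\subsection{Semifields that are not linearly ordered}
Reduction (a) depends on the minimum being attained at some coordinate. Without a linear order the theorem can fail completely.

\begin{proposition}
\label{prop:sphere}
There is an idempotent semifield $S$ such that, for every $n\geq 3$, some matrix in $M_n(S)$ of factor rank at most $2$ is not a product of idempotents.
\end{proposition}
\begin{proof}
Let $V_n=\{x\in\mathbb{R}^n:\sum_i x_i=0\}$, let $\Sigma_n$ be the unit sphere of $V_n$, and let $X$ be the disjoint union of the spaces $\Sigma_n$ for $n\geq 3$. Let $S$ consist of the zero function and the positive continuous functions on $X$, with pointwise maximum and pointwise product. This is an idempotent semifield. In what follows, products of non-negative real matrices are formed using maximum and multiplication.

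Fix $n$, and define $A\in M_n(S)$ as follows. Its first row is constantly $1$. Its second row takes the value $(2+x_1,\ldots,2+x_n)$ at $x\in\Sigma_n$, and is $1$ on the rest of $X$. Its other rows are zero. Suppose that $A=E_1\cdots E_l$ with each $E_t$ idempotent.

Let $Y$ be the space of non-negative real $2\times n$ matrices in which neither row is a scalar multiple of the other. Note that $DE\in Y$ implies $D\in Y$. For $x\in\Sigma_n$ and $0\leq t\leq l$, let $D_t(x)$ consist of the first two rows of $E_1(x)\cdots E_t(x)$. Since $D_l(x)\in Y$, each $D_t$ is a continuous map $\Sigma_n\to Y$. For $0\leq\lambda\leq1$ put
$$H_\lambda=D_{t-1}\big(\lambda E_t\vee(1-\lambda)I\big).$$
Then $H_\lambda E_t=\max(\lambda,1-\lambda)D_t$, so $H_\lambda$ takes its values in $Y$ and defines a homotopy from $D_{t-1}$ to $D_t$. Hence $D_l$ is homotopic to the constant map $D_0$.

Define a continuous map $Y\to V_n\setminus\{0\}$ by sending the matrix with rows $p$ and $q$ to $q/\sum_i q_i-p/\sum_i p_i$. Its composite with $D_l$ is $x\mapsto x/(2n)$. This map $\Sigma_n\to V_n\setminus\{0\}$ is not homotopic to a constant, a contradiction.
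\end{proof}

\begin{question}
For which idempotent semifields $S$ is it true that, for each $k$, the matrices in $M_n(S)$ of factor rank at most $k$ are products of idempotents once $n$ is large enough?
\end{question}

\section{The number of idempotent factors}
\label{sec:depth}

\subsection{A polynomial upper bound}
When erasures are allowed, a path in a network may return to a register many times, and it is not evident that the number of factors can be bounded in terms of $n$ at all. We use the fact that suitably chosen optimal paths meet in a single segment. This device is familiar from work on distance preservers \cite{CE,KNZ}. The additional point here is that the shortened network must still fit into $n$ registers.

\begin{theorem}
\label{thm:upper}
A matrix in $M_n(\linz)$ is a product of idempotents if and only if it is a product of at most $4n^4$ elementary idempotents.
\end{theorem}
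\begin{proof}
Let $A\in\IG_n(\linz)$. By Theorem~\ref{thm:gen} we may write $A=G_m\cdots G_1$ with each $G_t$ elementary. Identify each path in the network with its sequence of registers. For each non-zero entry $A_{i,j}$, choose the lexicographically least path of weight $A_{i,j}$ from $(j,0)$ to $(i,m)$.

If a chosen path passes through vertices $u$ and $v$, then its segment from $u$ to $v$ is the lexicographically least among the paths of greatest weight from $u$ to $v$; otherwise we could improve the chosen path by replacing that segment. So two chosen paths that share two vertices agree between them. In other words, the times at which two chosen paths occupy the same register form an interval.

Call $t\in[m]$ \emph{special} if some two chosen paths occupy the same register at exactly one of the times $t-1$ and $t$. There are at most $n^2$ chosen paths, and each pair accounts for at most two special times. So the number $q$ of special times is at most $n^2(n^2-1)$.

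Obtain $H_t$ from $G_t$ by replacing by $\0$ each entry whose edge lies on no chosen path. Then $A=H_m\cdots H_1$. If $t$ is special, we write $H_t$ as a product of at most three elementary idempotents, using Lemma~\ref{lem:basic}(i).

If $t$ is not special, then $H_t$ has at most one non-zero entry in each row and each column. Indeed, two distinct edges of $H_t$ with a common end would lie on two chosen paths that make $t$ special. The non-special times fall into at most $q+1$ runs of consecutive times. The product of the matrices $H_t$ over a run again has at most one non-zero entry in each row and each column, so it has the form $GZ_J$ with $G$ monomial. If $J=\emptyset$, then every $H_t$ in the run is monomial. The only monomial matrix obtainable from an elementary idempotent by deleting entries is $I$, so such a run can be omitted.

If no run remains, then $A$ is a product of at most $3q$ elementary idempotents. Otherwise we have expressed $A$ as a product of monomial matrices and at most $4q+1$ elementary idempotents, one of which is an erasure $Z_J$ with $J\neq\emptyset$. A monomial matrix can be moved past an elementary idempotent at the cost of conjugating it. We may therefore collect all the monomial matrices into one, placed immediately to the left of a non-identity erasure. By Lemma~\ref{lem:basic}(ii) this pair of factors is a product of at most $4n$ elementary idempotents. The total is then at most $4q+4n\leq4n^4$.
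\end{proof}

By the \emph{type} of an elementary idempotent we mean the pair $(i,j)$ for $T_{i,j}(a)$, and the set $J$ for $Z_J$. The types of the factors in a product determine which entries of the product are non-zero. The next result is the counterpart, for arbitrary idempotents, of the polyhedrality theorem of \cite{BDF} for metrics.

\begin{corollary}
\label{cor:cones}
The idempotent generated subsemigroup of $M_n(\trop^*)=\mathbb{R}^{n\times n}$ is a finite union of rational polyhedral cones. In particular, it is closed.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:finite} and Theorem~\ref{thm:upper} it suffices to consider one of the finitely many sequences of at most $4n^4$ types whose products lie in $\mathbb{R}^{n\times n}$. Each entry of the product is a maximum of finitely many integral linear forms in the real parameters of the transvections. So the parameter space is a finite union of rational polyhedral cones, on each of which the product is given by a rational linear map. The images of these cones are rational polyhedral cones.
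\end{proof}

\subsection{A quadratic lower bound}

\begin{theorem}
\label{thm:lower}
Let $\linz\neq\bool$, and let $p$ be a prime with $5\leq p\leq n$. Some element of $\IG_n(\linz)$ is not a product of fewer than $p\lfloor p/4\rfloor$ idempotents. Consequently, $(\frac14-o(1))n^2$ factors can be necessary as $n\to\infty$.
\end{theorem}
\begin{proof}
Put $h=\lfloor p/4\rfloor$, $m=ph$ and $M=17h^2$, and identify $\mathbb{Z}/p\mathbb{Z}$ with a subset of $[n]$. Let $\Gamma$ be the directed graph with an arc $x\to x+d$, said to have \emph{step} $d$, for each $x\in\mathbb{Z}/p\mathbb{Z}$ and each integer $d$ with $h<d\leq2h$. The \emph{cost} $c(e)$ of this arc $e$ is $M+2d^2$ if $x\neq0$, and $M+2d^2-1$ if $x=0$. Every cost lies strictly between $M$ and $3M/2$. The cost of a walk is the sum of the costs of its arcs.

Traverse the cycles $0\to d\to2d\to\cdots\to pd=0$ for $d=h+1,\ldots,2h$ in turn. This gives a walk $e_1e_2\cdots e_m$ that uses each arc exactly once.

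\textbf{Claim:} For each $t<m$, the walk $e_te_{t+1}$ is the unique cheapest walk between its ends.

\textbf{Proof of Claim:} The sum $\sigma$ of the two steps satisfies $2h<\sigma\leq4h<p$. So the ends are distinct, and there is no arc from the first to the second. A walk with three or more arcs costs more than $3M$, and hence more than any walk with two arcs. A walk with two arcs and the same ends has steps $d_1,d_2$ with $d_1+d_2=\sigma$, and it is determined by $d_1$. Its cost is
$$2M+\sigma^2+(d_1-d_2)^2-\eta,$$
where $\eta=1$ if one of its two arcs starts at $0$, and $\eta=0$ otherwise.

If $e_t$ and $e_{t+1}$ have equal steps, then $e_te_{t+1}$ costs at most $2M+\sigma^2$, while every other candidate has $|d_1-d_2|\geq2$ and costs more. Otherwise $e_te_{t+1}$ is $-d\to0\to d+1$ for some $d$, and it costs $2M+\sigma^2$. The candidate $-d\to1\to d+1$ costs $2M+\sigma^2+1$, and the remaining ones have $|d_1-d_2|\geq3$. This proves the claim.

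Fix $g\in\lin$ with $g<\1$. For an arc $e$ from $x$ to $y$, put $T(e)=T_{x,y}(g^{c(e)})$, and let
$$A=T(e_m)T(e_{m-1})\cdots T(e_1)\in\IG_n(\linz).$$
The diagonal entries of $A$ are $\1$. For $x\neq y$, the entry $A_{x,y}$ is the greatest value of $g^{\rm cost}$ over the walks from $x$ to $y$ whose arcs have decreasing indices, or $\0$ if there is none. Hence every off-diagonal entry is less than $g^M$, and $A_{x,y}=g^{c(e)}$ if $e$ is an arc from $x$ to $y$. Moreover, the claim gives
\begin{equation}
\label{eq:forbidden}
A_{x,z}<g^{c(e_t)+c(e_{t+1})}\quad\mbox{when $e_te_{t+1}$ is a walk from $x$ to $z$.}
\end{equation}

The matrix $A$ has factor rank $n$. For if $A=BC$ with $B$ having fewer than $n$ columns, then there are $i\neq j$ and $r$ with $B_{i,r}C_{r,i}=B_{j,r}C_{r,j}=\1$. This gives $A_{i,j}A_{j,i}\geq\1$, which is false.

Now suppose that $A=E_1\cdots E_l$ with each $E_r$ idempotent. By Lemma~\ref{lem:critical}, every diagonal entry of every $E_r$ is $\1$, and so $E_r\preceq A$. Let $e_t$ be the arc $x\to y$, and consider a term equal to $A_{x,y}=g^{c(e_t)}$ in the expansion of $(E_1\cdots E_l)_{x,y}$. A term involving two or more off-diagonal entries is less than $g^{2M}$, so this term involves exactly one. Thus there is an index $r(t)$ with $(E_{r(t)})_{x,y}=g^{c(e_t)}$.

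If $r(t)\leq r(t+1)$, then $E_{r(t)}E_{r(t+1)}\preceq A$; in the case of equality this uses the idempotency of $E_{r(t)}$. That contradicts \eqref{eq:forbidden}. Hence $r(1)>r(2)>\cdots>r(m)$, and $l\geq m$. The final statement follows from the prime number theorem.
\end{proof}

\begin{question}
What is the order of growth of the number of idempotent factors needed in $\IG_n(\trop)$? Is the corresponding number for $\IG_n(\bool)$ superlinear?
\end{question}

\section{The membership problem}
\label{sec:np}

By an \emph{interval model} of a graph we mean an assignment of a non-empty closed interval to each vertex, such that adjacent vertices receive intersecting intervals. Its \emph{thickness} is the greatest number of these intervals with a common point. A graph has an interval model of thickness at most $k$ exactly when its pathwidth is less than $k$, and deciding this is NP-complete \cite{ACP}.

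We encode this problem by a Boolean matrix with no $2\times2$ submatrix of ones. For such a matrix, each register at each time is concerned with only one row or only one column. The resulting picture resembles the link between pathwidth and reconfiguration in bipartite graphs found by Lokshtanov and Mouawad \cite{LM}, although we do not use their results.

Let $\Gamma$ be a graph with vertex set $V$, let $1\leq k\leq|V|$, and put $s=2k$. Let $\Gamma'$ be the graph on $V'=V\times\{1,2\}$ in which distinct vertices are adjacent when their first coordinates are equal or are adjacent in $\Gamma$. For each ordered pair $(u,v)$ of adjacent vertices of $\Gamma'$, take $s+2$ new symbols, called the \emph{links from $u$ to $v$}. Let $W$ consist of $V'$ and all the links.

Define a Boolean matrix $B$, indexed by $W$, whose non-zero entries are
$$B_{w,w}\quad(w\in W),\qquad B_{e,u}\mbox{ and }B_{v,e}\quad(e\mbox{ a link from $u$ to $v$}).$$
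Thus row $e$ has support $\{e,u\}$, and the support of row $v\in V'$ consists of $v$ and the links to $v$. Every row has at least two non-zero entries, and the supports of two distinct rows have at most one element in common. Finally, put $n=|W|+s$, and let $A(\Gamma,k)\in M_n(\bool)$ be obtained from $B$ by adjoining $s$ zero rows and $s$ zero columns.

\begin{proposition}
\label{prop:pathwidth}
The matrix $A=A(\Gamma,k)$ lies in $\IG_n(\bool)$ if and only if $\Gamma$ has an interval model of thickness at most $k$.
\end{proposition}
\begin{proof}
Suppose that $\Gamma$ has such a model. Giving both copies of a vertex the same interval yields a model of $\Gamma'$ of thickness at most $s$. Start from $I$ and erase the $s$ rows not indexed by $W$. Then sweep along the line, dealing with left ends before right ends at each point, and act as follows.
\begin{itemize}
\item At the left end of the interval of $v\in V'$, reserve a zero row for $v$ and add row $v$, which is still $\delta_v$, to it.
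\item As soon as the intervals of adjacent vertices $u$ and $v$ have both begun, treat each link $e$ from $u$ to $v$: add row $e$ to the row reserved for $v$, and then add row $u$, which is still $\delta_u$, to row $e$. Treat the links from $v$ to $u$ in the same way.
\item At the right end of the interval of $v$, erase row $v$. It may later be reserved for another vertex.
\end{itemize}
The number of non-zero rows is always $|W|$ plus the number of intervals that have begun and not ended. So a zero row is available whenever one is needed. At the end we have a matrix $A'\in\IG_n(\bool)$ whose rows are those of $A$ in some order. If $J$ indexes its zero rows, then $A=PZ_JA'$ for a permutation matrix $P$. Hence $A\in\IG_n(\bool)$ by Lemma~\ref{lem:basic}(ii).

Conversely, suppose that $A\in\IG_n(\bool)$. By Theorem~\ref{thm:gen} we can write $A=G_m\cdots G_1$, where each $G_t$ is a transvection or erases a single row. In the network, let $C(r,t)$ be the set of indices of the sources from which $(r,t)$ can be reached, and let $R(r,t)$ be the set of indices of the sinks that can be reached from $(r,t)$. For each $t$, the set of non-zero positions of $A$ is the union over $r$ of the rectangles $R(r,t)\times C(r,t)$. In particular, $|C(r,t)|\geq2$ implies $|R(r,t)|\leq1$.

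Say that $w\in W$ is \emph{held} at time $t$ if $C(r,t)=\{w\}$ for some $r$. Say that $w$ is \emph{begun} at time $t$ if $R(r,t)=\{w\}$ and $|C(r,t)|\geq2$ for some $r$. Along a path in the network the sets $C$ increase and the sets $R$ decrease. Following a path back to the source $w$, or forward to the sink $w$, we see that being held passes to earlier times and being begun passes to later times. At time $0$ every $w$ is held and none is begun. At time $m$ every $w$ is begun and none is held, because the non-zero rows of $A$ have at least two non-zero entries. So there are integers $\alpha_w,\beta_w\in[m]$ such that $w$ is held exactly at the times $t<\alpha_w$, and begun exactly at the times $t\geq\beta_w$.

If $B_{w',w}=\1$, then at each time the position $(w',w)$ lies in one of the rectangles, so $w$ is held or $w'$ is begun. Taking the time $\alpha_w$ gives
\begin{equation}
\label{eq:order}
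\beta_{w'}\leq\alpha_w\quad\mbox{whenever }B_{w',w}=\1.
\end{equation}
In particular, the interval $K_w=\{t\in\mathbb{Z}:\beta_w\leq t\leq\alpha_w\}$ is non-empty.

We claim that each $t\in[m]$ lies in at most $s+1$ of these intervals. At time $t$ every element of $W$ is held or begun, and each register witnesses at most one such fact. Hence at most $n-|W|=s$ elements are both held and begun. Any other $w$ with $t\in K_w$ has $\alpha_w=t$. There is at most one such $w$, since $C(r,t)\neq C(r,t-1)$ for at most one $r$. This proves the claim.

Let $u,v$ be adjacent in $\Gamma'$, and suppose that $\alpha_u<\beta_v$. For each link $e$ from $u$ to $v$, \eqref{eq:order} gives $\beta_e\leq\alpha_u<\beta_v\leq\alpha_e$. So $\alpha_u$ lies in $s+2$ intervals $K_e$, contrary to the claim. Thus $\beta_v\leq\alpha_u$, and by symmetry $\beta_u\leq\alpha_v$. That is, $K_u$ and $K_v$ intersect.

Now assign to $x\in V$ the interval $K_{(x,1)}\cap K_{(x,2)}$. Pairwise intersecting intervals have a common point, so this is an interval model of $\Gamma$. By the claim its thickness is at most $\lfloor(s+1)/2\rfloor=k$.
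\end{proof}

In the following statement, matrices over $\trop$ are assumed to have entries in $\mathbb{Q}\cup\{-\infty\}$, and numbers are written in binary. The idempotent factors may have real entries.

\begin{theorem}
\label{thm:np}
Let $\linz$ be $\bool$, $\Zmax$ or $\trop$. The problem of deciding whether a given square matrix over $\linz$ is a product of idempotents is NP-complete. For $\Zmax$ and $\trop$ it remains NP-complete for matrices whose entries are the integers $0$, $-1$ and $-2$.
\end{theorem}
\begin{proof}
The matrix $A(\Gamma,k)$ can be constructed in polynomial time, so Proposition~\ref{prop:pathwidth} gives NP-hardness over $\bool$. For $\Zmax$ and $\trop$, apply Corollary~\ref{cor:transfer} with $g$ equal to the integer $-1$. By \eqref{eq:FAF} the resulting matrices have entries in $\{0,-1,-2\}$.

For membership of NP we use Theorem~\ref{thm:upper}. Guess a sequence of at most $4n^4$ types, and check that it yields the correct non-zero positions. Over $\bool$ this is all that is needed. In the other cases, introduce an unknown for the parameter of each transvection and for each finite entry of each partial product. Each such entry is a linear form, or the maximum of two linear forms, in the parameter and the entries of the preceding partial product. Guess which form attains each maximum. The requirement that the final product be the given matrix is now a system of linear equations and inequalities with rational coefficients, of polynomial size. Solvability of such systems, over $\mathbb{R}$ or over $\mathbb{Z}$, is in NP \cite{Schrijver}.
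\end{proof}

The proof of Theorem~\ref{thm:upper} relies on each entry of a product being the weight of a single path. For semirings with ordinary addition a different idea is required.

\begin{question}
Is it decidable whether a non-negative rational matrix is a product of non-negative idempotent matrices, and is the number of factors needed bounded in terms of $n$?
\end{question}

\end{document}
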